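\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The ground state of Weil's quadratic form]{The parity of the ground state of Weil's quadratic form and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weil's quadratic form, restricted to functions supported in $[-a,a]$, has a lowest eigenvalue. Connes, Consani and Moscovici proposed to reach the Riemann hypothesis in two steps: to show that this eigenvalue is simple with an even eigenfunction, and to show that the Fourier transform of the eigenfunction tends to Riemann's $\Xi$-function. We prove that the first step alone implies the Riemann hypothesis. In fact, either simplicity or evenness for all large $a$ suffices. The proof rests on a comparison theorem for self-reciprocal polynomials that minimize Toeplitz forms. Conversely, assuming the Riemann hypothesis and a polynomial bound for $1/\zeta'(\rho)$, we establish both steps and the conjectured decay law $\exp(-4\pi e^{2a}+O(a))$ for the small eigenvalues.
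\end{abstract}
\maketitle

\section{Introduction}

For $a>0$, let $\D_a$ be the space of functions $f\in L^2(\R)$ supported in $[-a,a]$ such that
\[
L(f):=\frac1{2\pi}\int_\R|\hat f(t)|^2\log(2+|t|)\,dt<\infty,
\qquad \hat f(z):=\int_\R f(x)e^{izx}\,dx .
\]
The {\bf Weil form} on $\D_a$ is
\begin{equation}\label{Q}
\begin{aligned}
Q(f):={}&\frac1{2\pi}\int_\R|\hat f(t)|^2\Bigl(\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac14+\frac{it}2\Bigr)-\log\pi\Bigr)dt
+2\Re\Bigl(\hat f(\tfrac i2)\overline{\hat f(-\tfrac i2)}\Bigr)\\
&-2\sum_{n\le e^{2a}}\frac{\Lambda(n)}{\sqrt n}\Re\int_\R f(x+\log n)\overline{f(x)}\,dx .
\end{aligned}
\end{equation}
Put $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(z)=\xi(\frac12+iz)$. We denote by $Z$ the set of zeros of $\Xi$, and by $m_\gamma$ the multiplicity of $\gamma\in Z$. The Riemann hypothesis (RH) says that $Z\subset\R$. For smooth $f$, the explicit formula reads
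\begin{equation}\label{EF}
Q(f)=\sum_{\gamma\in Z}m_\gamma\hat f(\gamma)\overline{\hat f(\bar\gamma)},
\end{equation}
and RH holds if and only if $Q\ge0$ on every $\D_a$; see Weil \cite{We}, Yoshida \cite{Yo} and Bombieri \cite{Bo}.

The form $Q$ on $\D_a$ defines a self-adjoint operator in $L^2(-a,a)$ with discrete spectrum $\lambda_1(a)\le\lambda_2(a)\le\cdots$ (\cite[Theorem 3.6]{CCM}). An eigenfunction for $\lambda_1(a)$ is called a {\bf ground state}. The operator commutes with $f(x)\mapsto f(-x)$. We write $\lambda^+(a)$ and $\lambda^-(a)$ for its lowest eigenvalues on even and on odd functions.

Our subject is the ground state for large $a$. We first recall where the problem comes from.

Suzuki \cite{S1} constructed the canonical system of an exponential polynomial in $q^{iz}$, and characterized self-reciprocal polynomials having only simple roots on the unit circle by the positivity of a Hamiltonian. His aim was to let $q\to1$ and the length tend to infinity, and so to reach the entire functions of number theory. For $\Xi$, the corresponding de Branges spaces are given by $Q$ on $\D_a$ (\cite{S2,S3}). The obstacle on this route is that their existence for every $a$ is Weil's positivity itself.

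The ground state offers a way of obtaining real zeros without positivity. Connes and van Suijlekom \cite{CvS} proved that, if $\lambda_1(a)$ is simple with an even eigenfunction, then the Fourier transform of that function has only real zeros, whatever the sign of $\lambda_1(a)$. Connes, Consani and Moscovici \cite{CCM} based on this an approach to RH with two missing steps (see also \cite[Section 6.6]{Co}):
\begin{enumerate}
\item[(I)] $\lambda_1(a)$ is simple and its eigenfunction is even;
\item[(II)] the Fourier transform of the ground state, suitably normalized, tends to $\Xi$ as $a\to\infty$.
\end{enumerate}
Statement (I) is known for small $a$ (\cite[Theorem 1.4]{S2}) and has been certified numerically at $a=0.8$ (\cite{Zh}). It says nothing about the sign or the size of any eigenvalue, and it has been regarded as a preliminary to (II). Our main result shows that it already contains RH.

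\begin{theorem}\label{main}
Suppose that RH is false. Then $\lambda^+(a)-\lambda^-(a)$ is positive for arbitrarily large $a$, negative for arbitrarily large $a$, and zero for arbitrarily large $a$.
\end{theorem}

\begin{corollary}\label{cor}
Each of the following statements implies RH.
\begin{enumerate}
\item For all sufficiently large $a$, the eigenvalue $\lambda_1(a)$ is simple.
\item For all sufficiently large $a$, there is an even ground state.
\item For all sufficiently large $a$, there are infinitely many $N$ such that the restriction of $Q$ to the span of the functions $e^{\pi inx/a}\mathbf 1_{[-a,a]}(x)$, $|n|\le N$, has an even lowest eigenvector.
\end{enumerate}
\end{corollary}

The matrices in (3) are those of \cite[Theorem 1.1]{CCM}. After an arbitrarily small bounded perturbation, the implication becomes an equivalence. For $\eta\ge0$, put
\[
Q^\eta(f):=Q(f)+\frac{\eta}{2\pi}\int_{|t|>1}|\hat f(t)|^2dt .
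\]

\begin{theorem}\label{equiv}
Fix any $\eta>0$. The following are equivalent.
\begin{enumerate}
\item RH holds.
\item The lowest eigenvalue of $Q^\eta$ on $\D_a$ is simple for all large $a$.
\item $Q^\eta$ has an even ground state on $\D_a$ for all large $a$.
\end{enumerate}
\end{theorem}

We obtain Theorem \ref{main} from a statement on polynomials, by a limit $q\to1$ of the kind envisaged in \cite{S1}. Let $\mathcal P_n$ be the space of real polynomials $P(y)=\sum_{j=0}^np_jy^j$, with $\|P\|^2=\sum p_j^2$. We say that $P\in\mathcal P_n$ has {\bf parity} $\e\in\{\pm1\}$ if $P(y)=\e y^nP(1/y)$. Given any real numbers $c_0,c_1,\dots$ and a continuous even function $g\ge0$ on $[-\pi,\pi]$ which is strictly increasing on $[0,\pi]$, put
\begin{equation}\label{T}
T_\kappa(P):=\sum_{i,j}c_{|i-j|}p_ip_j+\frac{\kappa}{2\pi}\int_{-\pi}^{\pi}g(\theta)|P(e^{i\theta})|^2d\theta\qquad(\kappa\ge0).
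\end{equation}
Let $\mu_n^\e(\kappa)$ be the minimum of $T_\kappa$ over the unit vectors of parity $\e$ in $\mathcal P_n$, with $\mu_0^-=\infty$.

\begin{theorem}\label{toep}
If $\mu_n^\e(\kappa)\le\mu_n^{-\e}(\kappa)$, then there is $m\le n$ such that
\[
\mu_m^\e(0)\le\mu_m^{-\e}(0)\quad\text{and}\quad\mu_m^\e(0)\le\mu_n^\e(\kappa).
\]
\end{theorem}

Next we consider the converse of Corollary \ref{cor} for $Q$ itself. The sum \eqref{EF} involves no derivatives of $\hat f$ at a multiple zero, so a simplicity hypothesis is natural here (see Section \ref{rem}). For $\beta\ge0$, consider the condition
\begin{equation}\tag{S$_\beta$}\label{S}
\text{RH holds, all zeros are simple, and}\quad\sum_{0<\gamma\le T}|\zeta'(\tfrac12+i\gamma)|^{-2}\ll T^{1+\beta}.
\end{equation}
Under RH, it holds for some $\beta$ exactly when $1/\zeta'(\rho)$ is bounded by a power of $|\rho|$. The conjecture of Gonek \cite{Go} and Hejhal \cite{He} gives $\beta=0$, and the weak Mertens hypothesis gives $\beta=1$ (\cite[Section 14.29]{Ti}). Let $\Pi_0,\Pi_1,\dots$ be the orthonormal polynomials of the measure $\Xi(t)^2dt/2\pi$.

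\begin{theorem}\label{conv}
Assume \eqref{S} for some $\beta\ge0$. Put $X=e^{2a}$ and fix $j\ge1$. Then the following hold as $a\to\infty$.
\begin{enumerate}
\item We have $0<\lambda_j(a)=o(\lambda_{j+1}(a))$. For large $a$, the eigenvalue $\lambda_j(a)$ is simple and its eigenfunction has parity $(-1)^{j-1}$.
\item For a suitable choice of unit eigenfunctions $f_{j,a}$, we have $\hat f_{j,a}\to\Pi_{j-1}\Xi$ in $L^2(\R)$ and locally uniformly in $\C$.
\item For some constant $C_j$,
\[
X^{2j+5/2-\beta}e^{-4\pi X}\ll\lambda_j(a)\ll X^{C_j}e^{-4\pi X}.
\]
\item For fixed $\gamma\in Z$, the zero $\gamma(a)$ of $\hat f_{1,a}$ which tends to $\gamma$ satisfies
\[
\frac{\gamma(a)-\gamma}{\lambda_1(a)}\longrightarrow\frac1{2\pi\,\Xi'(\gamma)^2}\int_\R\frac{\Xi(t)^2}{\gamma-t}\,dt .
\]
\end{enumerate}
\end{theorem}

Thus \eqref{S} implies (I) for large $a$ as well as (II), while (I) for large $a$ implies RH.

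The upper bound in (3) is not new. The small eigenvalues were discovered by Connes and Consani \cite{CC}. Improving on work of Kastoris, Connes and Kastoris \cite{CK} proved the unconditional bound $\lambda_j(a)\ll a^3X^{2j+5/2}e^{-4\pi X}$ for $j=1$, and it is given for every $j$ by Andrews, Connes and La Gatta \cite{ACL}. The latter paper leaves the lower bound as a hypothesis, and derives (I) and the convergence of the ground state from that hypothesis and positivity. For $\beta=0$, our lower bound matches the upper bound up to the factor $a^3$. The proportionality in (4) was observed numerically in \cite{ACL}. Under RH alone, Suzuki \cite{S3} proved a limit formula similar to (II) for a different family of entire functions, built from reproducing kernels.

Section \ref{s2} outlines the proof of Theorem \ref{main}, and Section \ref{s3} contains preliminaries. Theorems \ref{toep} and \ref{main} are proved in Section \ref{s4}, Corollary \ref{cor} and Theorem \ref{equiv} in Section \ref{s5}, and Theorem \ref{conv} in Section \ref{s6}.

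\section{Outline of the proof of Theorem \ref{main}}\label{s2}

Suppose that $\Xi$ had just four non-real zeros $\pm t_0\pm i\delta$. They would dominate \eqref{EF} for large $a$, and $\lambda^+(a)-\lambda^-(a)$ would oscillate with the phase $2at_0$. In general there may be infinitely many non-real zeros, and the supremum of their imaginary parts need not be attained. Then no zero dominates, and we have no asymptotic formula for $\lambda^\pm(a)$.

We therefore change the form. For an integer $k\ge1$ and $\kappa\ge0$, put
\begin{equation}\label{pen}
\begin{gathered}
\|f\|_{(k)}^2:=\frac1{2\pi}\int_\R|\hat f(t)|^2(1+t^2)^kdt,\\
Q_\kappa(f):=Q(f)+\kappa\bigl(\|f\|_{(k)}^2-\|f\|^2\bigr),
\end{gathered}
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm and $Q_0=Q$. The added term suppresses high zeros. If $k$ is proportional to $a$ and $\kappa$ is suitably large, one quadruple of zeros dominates, and we can give the ground state of $Q_\kappa$ either parity, with eigenvalue below $-\kappa$ (Proposition \ref{isol}).

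The added term has a symbol that increases with $|t|$. By Theorem \ref{toep}, such a term cannot create a new parity: the same parity occurs for $Q$ on an interval that is no longer, with an eigenvalue that is no larger (Proposition \ref{transfer}). Since this eigenvalue is very negative, that interval is still long.

\section{Preliminaries}\label{s3}

\subsection{The space $\D_a$}
Let $H_a^k$ be the space of $f\in\D_a$ with $\|f\|_{(k)}<\infty$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $|Q(f)-L(f)|\le Ce^a\|f\|^2$ on $\D_a$, with an absolute constant $C$.
\item A subset of $\D_a$ on which $L$ is bounded is relatively compact in $L^2$.
\item $C_c^\infty(-a,a)$ is dense in $\D_a$ for the norm $L^{1/2}$, and dense in $H_a^k$. The same holds for real functions of a given parity.
\item Formula \eqref{EF} holds on $H_a^1$. Under RH it holds on $\D_a$.
\item If $f\in\D_a$, $r$ is a rational function bounded at infinity, and $r\hat f$ is entire, then $r\hat f$ is the transform of an element of $\D_a$.
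\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{Q}, Stirling's formula, the Cauchy--Schwarz inequality and $\sum_{n\le y}\Lambda(n)n^{-1/2}\ll\sqrt y$. In (2), the transforms form a normal family, and $\int_{|t|>T}|\hat f|^2\ll1/\log T$ uniformly. For (3), replace $f$ by $f(x/r)$ with $r\nearrow1$ and convolve with an even mollifier. In (4), both sides are continuous on $H_a^1$, because $|\hat f(\gamma)|\ll_a\|f\|_{(1)}/|\gamma|$ and $\sum m_\gamma|\gamma|^{-2}<\infty$. Under RH, if smooth $f_n$ tend to $f$ in $\D_a$, then $(\sqrt{m_\gamma}\hat f_n(\gamma))_\gamma$ is a Cauchy sequence in $\ell^2$ by (1), and its limit is $(\sqrt{m_\gamma}\hat f(\gamma))_\gamma$. Finally, (5) follows from the Paley--Wiener theorem.
\end{proof}

\subsection{Passage to polynomials}
Since $Q(f_1+if_2)=Q(f_1)+Q(f_2)$ for real $f_1,f_2$, the numbers $\lambda^\pm(a)$ can be computed with real functions. We call a real quadratic form $L+B$ {\bf admissible} if $B$ is defined on compactly supported real $L^2$-functions, is invariant under translations and reflection, and is bounded on every $L^2(-a,a)$. Each $Q^\eta$ is admissible.

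In this subsection $Q$ is any admissible form and $k$ is fixed. We define $Q_\kappa$ by \eqref{pen}, and denote by $\lambda^\e(a,\kappa)$ its infimum over real $f\in\D_a$ of parity $\e$ with $\|f\|=1$. This infimum is attained, by Lemma \ref{basic}(2) and Fatou's lemma. We put $\lambda^\e(0,\kappa)=\infty$.

Let $h>0$ and $a_{n,h}=(n+1)h/2$. To $P=\sum p_jy^j\in\mathcal P_n$ we attach the step function
\[
f_P(x)=h^{-1/2}\sum_{j=0}^np_j\mathbf 1_{[jh,(j+1)h)}(x+a_{n,h}).
\]
It belongs to $\D_{a_{n,h}}$ and has the norm and the parity of $P$. Up to a factor independent of $P$, its transform is $P(q^{iz})$ with $q=e^h$. By translation invariance, $Q(f_P)=\sum c_{|i-j|}p_ip_j$, where the $c_l$ depend on $h$ but not on $n$. Define $T_\kappa$ by \eqref{T} with these $c_l$ and with
\[
g(\theta)=g_h(\theta):=\bigl(1+4h^{-2}\sin^2(\theta/2)\bigr)^k-1,
\]
and write $\mu_{n,h}^\e(\kappa)$ for the corresponding minima. Expanding $g_h$ in its Fourier series gives
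\begin{equation}\label{Tf}
T_\kappa(P)=Q(f_P)+\frac\kappa{2\pi}\int_\R g_h(ht)|\hat f_P(t)|^2dt .
\end{equation}

\begin{lemma}\label{limit}
Fix $\kappa\ge0$. If $h\to0$ and $a_{n,h}\to a\in[0,\infty)$ along a sequence, then $\mu_{n,h}^\e(\kappa)\to\lambda^\e(a,\kappa)$. Moreover, $\lambda^\e(a,0)$ is continuous in $a>0$.
\end{lemma}

\begin{proof}
Consider a subsequence on which the minima converge to a finite limit. By \eqref{Tf}, $L$ is bounded on the minimizers $f_P$. So a further subsequence converges in $L^2$ to a unit vector $f$ of parity $\e$ supported in $[-a,a]$. In particular $a>0$. We have $B(f_P)\to B(f)$, and pointwise $\hat f_P\to\hat f$ and $g_h(ht)\to(1+t^2)^k-1$. Fatou's lemma gives $\liminf\mu_{n,h}^\e(\kappa)\ge\lambda^\e(a,\kappa)$.

Conversely, let $f\in C_c^\infty(-a,a)$ be real of parity $\e$, and choose $P$ so that $f_P=f$ at the midpoints of the steps. Then $f_P\to f$ in $L^2$. The total variation of $f_P$ is bounded, so $\hat f_P(t)\ll(1+|t|)^{-1}$ uniformly, and $L(f_P-f)\to0$ by dominated convergence. With $\Delta_hf(x)=(f(x+h)-f(x))/h$, the last term of \eqref{Tf} is
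\[
\kappa\sum_{l=1}^k\binom kl\|\Delta_h^lf_P\|^2\longrightarrow\kappa\sum_{l=1}^k\binom kl\|f^{(l)}\|^2 .
\]
Hence $T_\kappa(P)\to Q_\kappa(f)$, and Lemma \ref{basic}(3) gives $\limsup\mu_{n,h}^\e(\kappa)\le\lambda^\e(a,\kappa)$.

The same two arguments, applied to $\D_{a'}$ with $a'\to a$, prove the continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Proof of Theorem \ref{toep}}
Let $\Sigma$ be the set of pairs $(m,\sigma)\in\{0,\dots,n\}\times[0,\kappa]$ such that
\[
\mu_m^\e(\sigma)\le\mu_m^{-\e}(\sigma),\qquad\mu_m^\e(\sigma)\le\mu_n^\e(\kappa).
\]
It is compact and contains $(n,\kappa)$. Choose $(m,\sigma)\in\Sigma$ with $\sigma$ least, and then with $m$ least. We suppose that $\sigma>0$ and derive a contradiction. Since $g\ge0$, the function $\mu_m^\e$ is nondecreasing. So it suffices to prove that
\begin{equation}\label{goal}
\mu_m^\e(\sigma')<\mu_m^{-\e}(\sigma')\quad\text{for $\sigma'<\sigma$ close to $\sigma$}.
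\end{equation}
This is clear if $\mu_m^\e(\sigma)<\mu_m^{-\e}(\sigma)$. Assume therefore that both numbers equal $\mu$. The form $T_\sigma-\mu\|\cdot\|^2$ is positive semidefinite on $\mathcal P_m$, and its kernel $V$ has dimension at least two.

The space $V'=V\cap\mathcal P_{m-1}$ has codimension at most one in $V$. So it is nonzero, and it is the lowest eigenspace of $T_\sigma$ on $\mathcal P_{m-1}$. It is invariant under reversal of coefficients in $\mathcal P_{m-1}$. Since $(m-1,\sigma)\notin\Sigma$, all its elements have parity $-\e$ in $\mathcal P_{m-1}$.

Multiplication by $y$ preserves $T_\sigma$ and the norm. If $\dim V'\ge2$, then $V'$ contains some $P\ne0$ of degree at most $m-2$, and hence also $yP$. But $P$ and $yP$ cannot both have parity $-\e$ in $\mathcal P_{m-1}$. Thus $V'=\R P_0$ for some $P_0$, and $V$ is spanned by
\[
(1-y)P_0\quad(\text{parity $\e$})\qquad\text{and}\qquad(1+y)P_0\quad(\text{parity $-\e$}).
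\]

In particular, $\mu$ is a simple eigenvalue within each parity. Let $\nu$ be the probability measure on $[-\pi,\pi]$ proportional to $|P_0(e^{i\theta})|^2d\theta$. First-order perturbation theory gives
\[
(\mu_m^{\e})'(\sigma)=\frac{\int g\,(1-\cos\theta)\,d\nu}{\int(1-\cos\theta)\,d\nu},\qquad
(\mu_m^{-\e})'(\sigma)=\frac{\int g\,(1+\cos\theta)\,d\nu}{\int(1+\cos\theta)\,d\nu}.
\]
By the monotonicity of $g$,
\[
\iint(g(\theta)-g(\theta'))(\cos\theta-\cos\theta')\,d\nu(\theta)d\nu(\theta')<0,
\]
that is, $\int g\cos\theta\,d\nu<\int g\,d\nu\int\cos\theta\,d\nu$. Therefore
\[
(\mu_m^\e)'(\sigma)>\int g\,d\nu>(\mu_m^{-\e})'(\sigma),
\]
and \eqref{goal} follows. \qed

\subsection{Removal of the added term}

\begin{proposition}\label{transfer}
Let $Q$ be admissible. Suppose that $\lambda^\e(a,\kappa)<\lambda^{-\e}(a,\kappa)$ and $\lambda^\e(a,\kappa)<\tau$. Then there is $a_0\in(0,a]$ such that
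\[
\lambda^\e(a_0,0)<\lambda^{-\e}(a_0,0)\quad\text{and}\quad\lambda^\e(a_0,0)<\tau .
\]
\end{proposition}

\begin{proof}
Put $S(f)=\int_0^1\hat f(iy)\hat f(-iy)\,dy$. This form is invariant under translations and reflection. It is positive on nonzero real even functions and negative on nonzero real odd functions. For small $s>0$, the admissible form $\tilde Q=Q+\e sS$ still satisfies both hypotheses. We mark its minima with a tilde.

Let $n=\lfloor2a/h\rfloor$. By Lemma \ref{limit}, $\tilde\mu_{n,h}^\e(\kappa)<\tilde\mu_{n,h}^{-\e}(\kappa)$ for small $h$. Theorem \ref{toep} gives $m=m(h)\le n$ with
\[
\tilde\mu_{m,h}^\e(0)\le\tilde\mu_{m,h}^{-\e}(0),\qquad\tilde\mu_{m,h}^\e(0)\le\tilde\mu_{n,h}^\e(\kappa).
\]
Along a sequence $h\to0$ we have $a_{m,h}\to a_0\in[0,a]$. By Lemma \ref{limit} again,
\[
\tilde\lambda^\e(a_0,0)\le\tilde\lambda^{-\e}(a_0,0),\qquad\tilde\lambda^\e(a_0,0)\le\tilde\lambda^\e(a,\kappa)<\tau,
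\]
and in particular $a_0>0$. Now $\tilde Q>Q$ on nonzero functions of parity $\e$, and $\tilde Q<Q$ on those of parity $-\e$. Since the minima are attained,
\[
\lambda^\e(a_0,0)\le\tilde\lambda^\e(a_0,0)\le\tilde\lambda^{-\e}(a_0,0)<\lambda^{-\e}(a_0,0).\qedhere
\]
\end{proof}

\subsection{Isolation of one quadruple of zeros}

\begin{proposition}\label{isol}
Suppose that RH is false. Fix $\eta\ge0$ and $\e_0\in\{\pm1\}$. There are triples $(k,a,\kappa)$, with $\kappa$ arbitrarily large, for which the minima attached to $Q^\eta$ satisfy
\[
\lambda^{\e_0}(a,\kappa)<-\kappa\le\lambda^{-\e_0}(a,\kappa).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} We choose the parameters. Let $Z_+=\{\gamma\in Z:\Im\gamma\ge0\}$, and put
\[
\phi(\gamma)=c\Im\gamma-\log|1-i\gamma|\qquad(\gamma\in Z_+).
\]
Fix $c\ge12$ so large that $\phi$ takes a positive value. Avoiding countably many $c$, we may assume that $\phi(\gamma')=\phi(\gamma)$ only for $\gamma'\in\{\gamma,-\bar\gamma\}$. Since $\Im\gamma\le\frac12$, we have $\phi(\gamma)\to-\infty$ as $|\gamma|\to\infty$. So $\phi$ attains its maximum $\phi_0>0$ at some $\gamma_0=t_0+i\delta$ and at $-\bar\gamma_0$, and $\phi\le\phi_1<\phi_0$ at all other points. Clearly $\delta>0$. As $\zeta$ has no zero in $(0,1)$, we may take $t_0>0$.

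Let $k\to\infty$, and put
\[
E(z)=e^{-iaz}(1-iz)^{-k},\qquad\omega=\frac{E(\gamma_0)}{|E(\gamma_0)|},\qquad\kappa=\frac{m_{\gamma_0}|E(\gamma_0)|^2}{2\delta}.
\]
As a function of $a$, the number $\omega^2$ is a constant multiple of $e^{-2iat_0}$. We choose $a\in[ck,ck+\pi/t_0]$ so that
\begin{equation}\label{phase}
i\omega^2/\gamma_0=-\e_0/|\gamma_0| .
\end{equation}
Then $|E(\gamma)|\asymp e^{k\phi(\gamma)}$ uniformly on $Z_+$. In particular $\kappa\to\infty$.

{\bf Step 2.} We discard the other zeros. Let $f\in H_a^k$ be real, of parity $\e$, with $\|f\|_{(k)}=1$. The function $u=(1+d/dx)^kf$ is supported in $[-a,a]$, and $\|u\|=1$. Since $\hat u(z)=(1-iz)^k\hat f(z)$,
\begin{equation}\label{eval}
\hat f(\gamma)=E(\gamma)\int_{-a}^au(x)e^{i\gamma(x+a)}dx .
\end{equation}
Thus $|\hat f(\pm\gamma)|^2\le2a|E(\gamma)|^2$ for $\gamma\in Z_+$. Formula \eqref{EF} becomes $Q(f)=\e\sum m_\gamma\hat f(\gamma)^2$, and the zeros other than $\pm\gamma_0,\pm\bar\gamma_0$ contribute
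\[
\ll a\,e^{2(k-1)\phi_1}\sum_{\gamma\in Z_+}m_\gamma e^{2\phi(\gamma)}=o(\kappa).
\]
The series converges because $e^{2\phi(\gamma)}\ll|\gamma|^{-2}$. Hence, uniformly in $f$,
\begin{equation}\label{one}
Q^\eta(f)=4\e\,m_{\gamma_0}\Re\bigl(\hat f(\gamma_0)^2\bigr)+o(\kappa).
\end{equation}

{\bf Step 3.} We represent the evaluation at $\gamma_0$. On the Sobolev space $H^k(\R)$, consider the complex bilinear form
\[
[f_1,f_2]=\int_\R\Bigl(1+\frac d{dx}\Bigr)^kf_1\cdot\Bigl(1+\frac d{dx}\Bigr)^kf_2\,dx=\sum_{l=0}^k\binom kl\int_\R f_1^{(l)}f_2^{(l)}dx .
\]
It is invariant under reflection, and $[f_1,\bar f_1]=\|f_1\|_{(k)}^2$. Define $v\in H^k(\R)$ by $\hat v(z)=iE(z)/(z+\gamma_0)$. Then $(1+d/dx)^kv=e^{i\gamma_0(x+a)}\mathbf 1_{x>-a}$. With \eqref{eval}, this gives
\begin{equation}\label{v}
\hat f(\gamma_0)=E(\gamma_0)[f,v],\qquad\|v\|_{(k)}^2=\frac1{2\delta},\qquad[v,v]=\frac i{2\gamma_0}.
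\end{equation}

We replace $v$ by a compactly supported function. Put $\Theta=e^{3i(z+i)}$ and
\[
\hat w(z)=\hat v(z)\bigl(1-e^{ia(z+\gamma_0)/2}\bigr)\sum_{l=k}^{2k}\binom{2k}l(1-\Theta)^l\Theta^{2k-l}.
\]
The second factor cancels the pole at $-\gamma_0$, and the third cancels the pole of order $k$ at $-i$. So $\hat w$ is entire. It is a linear combination of exponentials $e^{ibz}$ with $-a\le b\le-a/2+6k\le0$, divided by a polynomial. By the Paley--Wiener theorem, $w$ is supported in $[-a,0]$. On the real line the second factor differs from $1$ by $e^{-a\delta/2}$. By the binomial theorem, the third differs from $1$ by at most
\[
\sum_{l<k}\binom{2k}l2^le^{-3(2k-l)}\le(8e^{-3})^k .
\]
Therefore $\|w-v\|_{(k)}\to0$.

{\bf Step 4.} Write
\[
\tfrac12\omega\bigl(w(x)+\e w(-x)\bigr)=w_1(x)+iw_2(x)
\]
with real $w_1,w_2\in H_a^k$ of parity $\e$. By \eqref{v} and the parity of $f$,
\begin{equation}\label{w12}
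\hat f(\gamma_0)=|E(\gamma_0)|\bigl([f,w_1]+i[f,w_2]+o(1)\bigr).
\end{equation}
The supports of $w(x)$ and $w(-x)$ meet at most in one point. So \eqref{v} and \eqref{phase} give
\[
\|w_1+iw_2\|_{(k)}^2\to\frac1{4\delta},\qquad[w_1+iw_2,w_1+iw_2]\to-\frac{\e_0}{4|\gamma_0|}.
\]
In other words,
\[
\|w_1\|_{(k)}^2\to\frac18\Bigl(\frac1\delta-\frac{\e_0}{|\gamma_0|}\Bigr),\quad
\|w_2\|_{(k)}^2\to\frac18\Bigl(\frac1\delta+\frac{\e_0}{|\gamma_0|}\Bigr),\quad[w_1,w_2]\to0 .
\]
The first two limits are positive. Thus the infimum of $\e([f,w_1]^2-[f,w_2]^2)$ over our functions $f$ is $-\|w_2\|_{(k)}^2+o(1)$ if $\e=1$, and $-\|w_1\|_{(k)}^2+o(1)$ if $\e=-1$. By \eqref{one} and \eqref{w12},
\[
\inf_fQ^\eta(f)=-\kappa\Bigl(1+\e\e_0\frac{\delta}{|\gamma_0|}+o(1)\Bigr).
\]
For large $k$, the form $Q^\eta+\kappa\|\cdot\|_{(k)}^2$ therefore takes a negative value in parity $\e_0$ and is nonnegative in parity $-\e_0$. By \eqref{pen}, this is the assertion.
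\end{proof}

\subsection{Completion of the proof}\label{end}
We prove Theorem \ref{main} for every $Q^\eta$, $\eta\ge0$. Fix $\e_0$. By Propositions \ref{isol} and \ref{transfer}, for arbitrarily large $\kappa$ there is $a_0$ with
\[
\lambda^{\e_0}(a_0)<\lambda^{-\e_0}(a_0),\qquad\lambda^{\e_0}(a_0)<-\kappa .
\]
Lemma \ref{basic}(1) gives $\lambda^{\e_0}(a_0)\ge-Ce^{a_0}$, so $a_0>\log(\kappa/C)$. Hence $\lambda^+-\lambda^-$ takes both signs at arbitrarily large points. It is continuous by Lemma \ref{limit}, so it also has arbitrarily large zeros. \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{equiv}}\label{s5}

\subsection{Proof of Corollary \ref{cor}}
Statement (1) gives $\lambda^+(a)\ne\lambda^-(a)$ for large $a$, and (2) gives $\lambda^+(a)\le\lambda^-(a)$. The functions in (3) span a core for $Q$ as $N\to\infty$ (\cite[Proposition 2.3]{CC}), and each finite span is invariant under reflection. So the even and odd minima converge to $\lambda^\pm(a)$, and (3) implies (2). In each case Theorem \ref{main} gives RH. \qed

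\subsection{Proof of Theorem \ref{equiv}}
By Section \ref{end}, each of (2) and (3) implies (1). Assume RH, and let $\lambda$ be the lowest eigenvalue of $Q^\eta$ on $\D_a$. Then $\lambda>0$. For a fixed $f_0\in C_c^\infty(-1,1)$, we have $Q^\eta(a^{-1/2}f_0(\cdot/a))\to0$, by \eqref{EF} and the rapid decay of $\hat f_0$. Hence $\lambda<\eta$ for large $a$. Since $Z\cap[-1,1]=\emptyset$, the signed measure
\[
d\nu=\sum_\gamma m_\gamma\delta_\gamma+(\eta\mathbf 1_{|t|>1}-\lambda)\frac{dt}{2\pi}
\]
is then negative on $(-1,1)$ and positive outside. We have $\int|\hat f|^2d\nu\ge0$ on $\D_a$, with equality for ground states.

Suppose that a ground state $f$ satisfies $\hat f(0)=0$. Then $F(z)=\hat f(z)/z$ is the transform of an element of $\D_a$, and
\[
\int|F|^2d\nu=\int|F|^2(1-t^2)\,d\nu<0,
\]
a contradiction. So $f\mapsto\hat f(0)$ is injective on the lowest eigenspace. This space is therefore one-dimensional and even. \qed

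\section{Proof of Theorem \ref{conv}}\label{s6}

Throughout this section $a$ is large and $X=e^{2a}$. The letter $C$ and the implied constants may depend on $j$ and on the data in \eqref{S}, but not on $a$ unless indicated. For a polynomial $p$, we write $|p|$ for the norm of its coefficient vector.

\subsection{An upper bound}
Sharper forms of the next lemma are in \cite{CK,ACL}. We give a short proof of what we need. It uses the Poisson summation idea of \cite{CC}, with an elementary function in place of the prolate functions.

\begin{lemma}\label{upper}
Unconditionally, $\lambda_j(a)\le X^Ce^{-4\pi X}$.
\end{lemma}

\begin{proof}
Put $\ell=e^a$, $n_0=2j+6$ and
\[
\varphi(y)=\cos\Bigl(2\pi\Bigl(\ell-\frac{n_0}\ell\Bigr)\sqrt{y^2-\ell^2}\Bigr)\Bigl(\frac{\sin(2\pi y/\ell)}{2\pi y/\ell}\Bigr)^{n_0},\qquad\psi=(y^2\varphi')'.
\]
These are even entire functions of exponential type at most $2\pi\ell$. All derivatives of $\cos\sqrt v$ are bounded for $v\ge0$. So $\varphi^{(l)}(y)\ll X^Cy^{l-n_0}$ for $y\ge\ell$ and $l\le j+2$. It follows that
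\[
u(x):=e^{x/2}\sum_{n\ge1}\psi(ne^x)
\]
satisfies $u^{(l)}(x)\ll X^Ce^{-3x/2}$ for $x\ge a$ and $l\le j$. Since $\psi(0)=\int\psi=0$, Poisson's formula and the bound on the type give $u(x)=0$ for $x\le-a$. With $s=\frac12+iz$, we have
\[
\hat u(z)=\zeta(s)\,s(s-1)\int_0^\infty\varphi(y)y^{s-1}dy,
\]
first for $1<\Re s<2$, and then for $0<\Re s<2$ by continuation. Thus $\hat u$ vanishes on $Z$.

We have $\varphi(0)\asymp e^{2\pi X}$. Also $\varphi(y)/\varphi(0)$ tends to $e^{-\pi y^2}$, and lies between $0$ and $2e^{-\pi y^2/2}$ on $[0,\ell]$. Hence $\hat u/\varphi(0)\to\Xi$ uniformly on $[-1,1]$.

Let $\chi$ be $1$ for $x\le a$, be $0$ for $x\ge a+1/X$, and be linear in between. For $\deg p<j$, put $f=\chi\cdot p(i\,d/dx)u\in H_{a+1/X}^1$. Integration by parts gives
\[
\hat f(z)=p(z)\hat u(z)+O\bigl(|p|X^C/(1+|z|)\bigr)\qquad(|\Im z|\le\tfrac12).
\]
So $|Q(f)|\ll|p|^2X^C$ by \eqref{EF}, while $\|f\|^2\gg|p|^2e^{4\pi X}$. The min--max principle gives $\lambda_j(a+1/X)\le X^Ce^{-4\pi X}$. This suffices, since $e^{2(a+1/X)}=X+O(1)$.
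\end{proof}

\subsection{An interpolation formula}
Assume \eqref{S}. Fix an integer $N\ge\beta+4$, and put
\[
b=a+N/X,\qquad Y=2\pi e^{2b}=2\pi X+O(1),
\]
\[
G(z)=\frac{K_{1/2+iz/2}(Y)}{K_{1/2}(Y)},\qquad M(z)=\Bigl(\frac{\sin(\pi z/2Y)}{\pi z/2Y}\Bigr)^N .
\]
Here $K_\nu$ is the modified Bessel function, and $K_{1/2}(y)=\sqrt{\pi/2y}\,e^{-y}$. The comparison of $\Xi$ with such functions goes back to P\'olya \cite{Po}. The standard formulas for $K_\nu$ used below are in \cite{Wa}.

\begin{lemma}\label{bessel}
We have $G\to1$ locally uniformly in $\C$. For real $t$ we have $|G(t)|\le1$ and
\begin{align}
|G(t)|&\ll e^{Y-\pi|t|/4}\min\Bigl\{(1+|t|)^{1/2},\ \frac{|t|+2Y}{\bigl||t|-2Y\bigr|}\Bigr\},\label{Gup}\\
|G(t)|&\gg e^{\min(Y,|t|/4)-\pi|t|/4}.\label{Glow}
\end{align}
\end{lemma}

\begin{proof}
The first two assertions follow from $K_\nu(Y)=\frac12\int_\R e^{-Y\cosh u+\nu u}du$. By symmetry we may assume $\tau=t/2>0$. Moving the path to $\Im u=\theta\in[0,\pi/2)$ gives
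\[
|G(t)|\le(\cos\theta)^{-1/2}e^{Y-Y\cos\theta-\theta\tau}.
\]
The choice $\theta=\pi/2-1/(1+\tau)$ proves the first bound in \eqref{Gup}. If $\tau<Y$, the choice $\sin\theta=\tau/Y$ maximizes $Y\cos\theta+\theta\tau$, so this quantity is at least $\pi\tau/2$. This proves the second bound for $\tau<Y$.

Put $w(y)=\sqrt y\,K_{1/2+i\tau}(y)$, so that $|G(t)|=\sqrt{2/\pi}\,e^Y|w(Y)|$. The recurrence $K_\nu'=-K_{\nu-1}-\nu K_\nu/y$ and the behavior of $K_\nu$ at $0$ give
\[
w'=-\bar w-\frac{i\tau}yw,\qquad|w(y)|^2\to J_0:=\frac\pi{2\cosh\pi\tau}\quad(y\searrow0).
\]
Let $J=|w|^2-(y/\tau)\Im(w^2)$. Then $J'=-\Im(w^2)/\tau$. For $0<y<\tau$, we have $(1-y/\tau)|w|^2\le J\le2|w|^2$, and hence $|J'|\le J/(\tau-y)$. Integration yields
\[
\tfrac12(1-y/\tau)J_0\le|w(y)|^2\le(1-y/\tau)^{-2}J_0\qquad(0<y<\tau).
\]
The upper bound completes the proof of \eqref{Gup}. The lower bound for $y\le\tau/2$, followed by $(|w|^2)'\ge-2|w|^2$ for $y\ge\tau/2$, gives \eqref{Glow}.
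\end{proof}

By Stirling's formula, $|\Xi'(\gamma)|\asymp|\gamma|^{7/4}e^{-\pi|\gamma|/4}|\zeta'(\frac12+i\gamma)|$. Lemma \ref{bessel}, condition \eqref{S} and the vanishing of $M$ at $\pm2Y$ therefore give
\begin{align}
\frac{|G(\gamma)|}{|\Xi'(\gamma)|}&\ll|\gamma|^{\beta/2}e^{\min(Y,\pi|\gamma|/4)},\label{c1}\\
\frac{|G(\gamma)M(\gamma)|}{|\Xi'(\gamma)|}&\ll\frac{e^Y(1+|\gamma|/X)^{-N}}{|\gamma|^{7/4}|\zeta'(\frac12+i\gamma)|}.\label{c2}
\end{align}
Put $\Xi^*(z)=\max_{|z'-z|\le2}|\Xi(z')|$. The maximum principle and the polynomial growth of $\zeta$ in vertical strips give
\begin{equation}\label{star}
\Bigl|\frac{\Xi(z)}{z-\gamma}\Bigr|\le\Xi^*(z),\qquad\Xi^*(t)\ll(1+|t|)^Ce^{-\pi|t|/4}\quad(t\in\R).
\end{equation}

The following expansion is of the type studied by Burnol \cite{Bu} in Sonine spaces.

\begin{lemma}\label{interp}
For $f\in\D_a$, $t\in\R$ and $z\in\C$,
\[
\hat f(z)G(z)M(z-t)=\sum_{\gamma\in Z}\frac{\hat f(\gamma)G(\gamma)M(\gamma-t)}{\Xi'(\gamma)}\,\frac{\Xi(z)}{z-\gamma}.
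\]
\end{lemma}

\begin{proof}
Here constants may depend on $a$, $f$ and $t$. The coefficients on the right are absolutely summable by \eqref{c1}. So, by \eqref{star}, the difference of the two sides is an entire function of finite order, and it vanishes on $Z$. Its quotient $\Psi$ by $\Xi$ is entire of finite order.

Let $y=|\Im z|\ge2$. Basset's formula
\[
K_\nu(Y)=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi}\Bigl(\frac2Y\Bigr)^\nu\int_0^\infty\frac{\cos(Yu)\,du}{(1+u^2)^{\nu+1/2}}
\]
applies with $\nu=\pm(1+iz)/2$, where the sign makes $\Re\nu\ge\frac12$, and its integral is bounded. Write $\Xi(z)=\xi(s)$ with $\Re s=\frac12+y$. Then $|\zeta(s)|\gg1$, and $\nu+\frac12-\frac s2$ is $-\frac14$ or $\frac34$. Stirling's formula gives
\[
G(z)/\Xi(z)\ll(2\pi/Y)^{y/2}=e^{-by}.
\]
Also $\hat f(z)\ll e^{ay}$ and $M(z-t)\ll|z|^{-N}e^{Ny/X}$. Thus $\Psi$ is bounded for $|\Im z|\ge2$ and tends to zero along the imaginary axis. The Phragm\'en--Lindel\"of principle in the strip $|\Im z|\le2$ and Liouville's theorem give $\Psi=0$.
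\end{proof}

In particular, $\hat f$ cannot vanish on $Z$ unless $f=0$. So $\lambda_1(a)>0$.

\subsection{The shape of the eigenfunctions}

\begin{proposition}\label{shape}
Let $f=f_{j,a}$ be any unit eigenfunction for $\lambda_j(a)$. There are polynomials $R_a(z)=\sum_nr_n(a)z^n$, of bounded degree and with bounded coefficients, such that $\hat f-R_a\Xi\to0$ in $L^2(\R)$ and locally uniformly in $\C$. Moreover,
\begin{equation}\label{rn}
|r_n(a)|^2\ll\lambda_j(a)\,e^{4\pi X}X^{\beta-2n-9/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{upper},
\begin{equation}\label{small}
\sum_\gamma|\hat f(\gamma)|^2=\lambda_j(a)\ll X^Ce^{-2Y}.
\end{equation}
Take $z=t$ in Lemma \ref{interp}. From \eqref{Glow}, \eqref{c1}, \eqref{star} and \eqref{small} we obtain
\[
\hat f(t)\ll(X+|t|)^Ce^{-\min(Y,|t|/4)}\qquad(t\in\R).
\]
So the integral of $|\hat f|^2$ over $\sqrt X\le|t|\le\exp(X^{3/4})$ tends to zero. By Lemma \ref{basic}(1), $L(f)\ll\sqrt X$. Hence the integral over $|t|\ge\exp(X^{3/4})$ is $O(X^{-1/4})$. Altogether,
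\begin{equation}\label{tail}
\int_{|t|\ge\sqrt X}|\hat f(t)|^2dt\to0 .
\end{equation}

Next take $t=0$ in Lemma \ref{interp}, and denote the coefficients by $b_\gamma=\hat f(\gamma)G(\gamma)M(\gamma)/\Xi'(\gamma)$. By \eqref{c1} and \eqref{small},
\[
\sum_{|\gamma|\le X}|b_\gamma|\ll X^Ce^{-Y+\pi X/4}\ll e^{-X}.
\]
For fixed $n\ge0$, we use \eqref{c2}, the Cauchy--Schwarz inequality, and \eqref{S} on dyadic intervals. This gives
\begin{equation}\label{far}
\sum_{|\gamma|>X}\frac{|b_\gamma|}{|\gamma|^{n+1}}\ll\lambda_j(a)^{1/2}e^YX^{\beta/2-n-9/4}.
\end{equation}
By \eqref{small}, we can fix $d$ so that the right side is $O(1/X)$ for $n=d+1$. Put $r_n(a)=-\sum_{|\gamma|>X}b_\gamma\gamma^{-n-1}$ for $n\le d$, and $r_n(a)=0$ for $n>d$. Then \eqref{rn} holds. Expanding $1/(z-\gamma)$ in powers of $z$ for $|\gamma|>X$, we obtain
\begin{equation}\label{centre}
\hat f(z)G(z)M(z)=R_a(z)\Xi(z)+O\bigl(X^{-1}(1+|z|)^{d+1}\Xi^*(z)\bigr)
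\end{equation}
for $|z|\le\sqrt X$.

For real $|t|\le\sqrt X$, we have $\Xi^*(t)/|G(t)M(t)|\ll(1+|t|)^Ce^{-|t|/4}$ by \eqref{Glow} and \eqref{star}. Also $GM\to1$ locally uniformly. So \eqref{tail}, \eqref{centre} and dominated convergence give
\[
\|\hat f-R_a\Xi\|=o(1+|R_a|).
\]
Since $\|\hat f\|^2=2\pi$ and $\|R_a\Xi\|\gg|R_a|$, the coefficients of $R_a$ are bounded. This proves the convergence in $L^2$. The locally uniform convergence now follows from \eqref{centre}.
\end{proof}

The degree of the limit is controlled by the next lemma. It says that superfluous zeros can be divided out at a gain.

\begin{lemma}\label{divide}
Assume RH only. Let $a\to\infty$ along a sequence, let $f_a\in\D_a$, and suppose that $\hat f_a\to F\not\equiv0$ locally uniformly in $\C$. Let $R$ be a polynomial of degree $d\ge1$ such that $F/R$ is entire and vanishes on $Z$. Then $\lambda_d(a)=o(Q(f_a))$.
\end{lemma}

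\begin{proof}
Take $T>1$, $T\notin Z$, larger than twice the modulus of every root of $R$. Put $U(z)=\prod_{\gamma\in Z,\,|\gamma|<T}(z-\gamma)$. Then $RU$ divides $F$. By Hurwitz's theorem, there are polynomials $U_a\to RU$, of the same degree as $RU$, which divide $\hat f_a$. For $\deg p<d$, Lemma \ref{basic}(5) gives $h_p\in\D_a$ with
\[
\hat h_p=\hat f_a\,pU/U_a .
\]
This function vanishes at the zeros $\gamma$ with $|\gamma|<T$, except possibly at those where $U_a(\gamma)=0$. To remove the exception, let $U_a^\circ$ be the greatest common monic divisor of $U$ and $U_a$. We argue separately at each zero $\gamma$ of $U_a^\circ$. There $\hat h_p(\gamma)=(\hat f_a/U_a)(\gamma)\,p(\gamma)U(\gamma)$, and this is again zero, because $\hat f_a/U_a$ is entire. So $\hat h_p(\gamma)=0$ for every $\gamma\in Z$ with $|\gamma|<T$.

For real $|t|\ge T$, we have $RU/U_a\to1$ uniformly and $|p/R|\le C|p|/T$, with $C$ independent of $T$. Hence, for large $a$,
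\[
Q(h_p)\le2C^2T^{-2}|p|^2Q(f_a).
\]
Fix a compact real interval containing no zero of $R\,\Xi$. On it $\hat h_p\to pF/R$, uniformly for $|p|=1$. So $\|h_p\|^2\ge c|p|^2$ for large $a$, with $c>0$ independent of $T$. By the min--max principle, $\lambda_d(a)\le2C^2c^{-1}T^{-2}Q(f_a)$ for large $a$. Since $T$ is arbitrarily large, the lemma follows.
\end{proof}

\subsection{Proof of (1), (2) and (3)}
Fix $J$ and choose orthonormal eigenfunctions $f_{1,a},\dots,f_{J,a}$. By Proposition \ref{shape}, every sequence $a\to\infty$ has a subsequence along which $\hat f_{j,a}\to R_j\Xi$ for all $j\le J$, in $L^2$ and locally uniformly. The polynomials $R_j$ are orthonormal for $\Xi(t)^2dt/2\pi$.

If $d=\deg R_j\ge j$, Lemma \ref{divide} gives $\lambda_j(a)\le\lambda_d(a)=o(\lambda_j(a))$, which is impossible. So $\deg R_j\le j-1$ for each $j$. By orthonormality and induction, $R_j$ is $\Pi_{j-1}$ times a constant of modulus one. Lemma \ref{divide} now gives $\lambda_{j-1}(a)=o(\lambda_j(a))$ for $2\le j\le J$. Furthermore, $|r_{j-1}(a)|$ tends to the modulus of the leading coefficient of $\Pi_{j-1}$.

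Since the sequence and $J$ were arbitrary, these conclusions hold as $a\to\infty$. This proves (2), after multiplying $f_{j,a}$ by a constant of modulus one. The eigenvalue $\lambda_j(a)$ is eventually simple, so its eigenfunction is even or odd. Its parity is that of the limit $\Pi_{j-1}\Xi$, which proves (1). Finally, \eqref{rn} with $n=j-1$ and Lemma \ref{upper} give (3). \qed

\subsection{Proof of (4)}
Write $\lambda=\lambda_1(a)$ and $F=\hat f_{1,a}$. We may take $f_{1,a}$ real and even, so that $F$ is real on $\R$ and $F\to\Pi_0\Xi$. By Hurwitz's theorem, $F$ has exactly one zero $\alpha=\gamma(a)$ near $\gamma$, and it is real. The function $H(z)=F(z)/(z-\alpha)$ is the transform of an element of $\D_a$. It tends to $\Pi_0\Xi(z)/(z-\gamma)$ in $L^2$ and locally uniformly. Testing the eigenvalue equation against it gives
\begin{equation}\label{EL}
F(\gamma)H(\gamma)+\sum_{\gamma'\ne\gamma}\frac{F(\gamma')^2}{\gamma'-\alpha}=\frac\lambda{2\pi}\int_\R F(t)H(t)\,dt .
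\end{equation}
The sum is $O(\lambda)$, because $\sum F(\gamma')^2=\lambda$. Since $H(\gamma)\to\Pi_0\Xi'(\gamma)\ne0$, we get $F(\gamma)=O(\lambda)$, and this holds for each fixed zero. Splitting the sum at $|\gamma'|=T$, we now see that it is $O_T(\lambda^2)+O(\lambda/T)$ for every large $T$. So it is $o(\lambda)$. As $F(\gamma)=(\gamma-\alpha)H(\gamma)$, equation \eqref{EL} yields
\[
\frac{\gamma-\alpha}\lambda\,\Xi'(\gamma)^2\longrightarrow\frac1{2\pi}\int_\R\frac{\Xi(t)^2}{t-\gamma}\,dt .
\]
This completes the proof of Theorem \ref{conv}. \qed

\subsection{Remark on Theorem \ref{conv}}\label{rem}
The simplicity of the zeros cannot be omitted. Assume RH, so that $\lambda_1(a)>0$ (\cite{Yo,S2}), and suppose that (2) holds for $j=1$. If $\gamma$ were a multiple zero, Lemma \ref{divide} with $R(z)=z-\gamma$ would give $\lambda_1(a)=o(\lambda_1(a))$. We do not know whether RH alone implies (I) for large $a$. In other words, the implications from (1) to (2) and (3) in Theorem \ref{equiv} remain open for $\eta=0$.

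\subsection{Comparison with classical results}
The description of a multiple eigenspace used in the proof of Theorem \ref{toep} belongs to the theory of Delsarte and Genin \cite{DG}. If all $c_l$ vanish, $T_\kappa$ is a Toeplitz form with a monotone symbol. Trench \cite{Tr} showed that the even and odd eigenvalues of such a form interlace. Theorem \ref{toep} concerns only the lowest eigenvalue, but it allows an arbitrary Toeplitz form to be added. This is essential here, since \eqref{EF} has no symbol on the real line when RH fails.

\end{document}
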